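\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\vt}{\vartheta}

\title{The quantum Taylor series invariant and the exact spectrum\\ of spin-oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The focus-focus singularity of the coupled spin-oscillator is classified by a Taylor series in two variables, whose linear part was found by Pelayo and V\~u Ng\d{o}c. We extend this series to all orders in Planck's constant and give a finite formula for every coefficient. The extension diverges. We prove that the underlying semiclassical series are nevertheless Borel summable, for every $\hbar>0$ and at every interior point of the momentum image, the focus-focus value included. With these sums the singular Bohr--Sommerfeld rule has no remainder: it gives every joint eigenvalue, for every value of the spin.
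\end{abstract}

\section{Introduction}

The coupled spin-oscillator is the integrable system
\[
J=\tfrac12(u^2+v^2)+z,\qquad H=\tfrac12(ux+vy)
\]
on $S^2\times\R^2$, with the product of the standard symplectic forms. It is the classical Jaynes--Cummings model and a basic example of a semitoric system. Its only focus-focus point lies over $(J,H)=(1,0)$. Our aim is to determine the invariant of this singularity with all its quantum corrections, and to obtain from it an exact description of the quantum system.

We write $X=J-1$, and $h$ for the value of $H$. Let $p=1+z$, and let $\varphi$ be the angle between $(x,y)$ and $(u,v)$. The reduced space $J^{-1}(1+X)/S^1$ has area element $\dd p\,\dd\varphi$, and on it
\begin{equation}\label{red}
H=\sqrt{p(2-p)(2+X-p)/2}\;\cos\varphi,\qquad 0\le p\le\min(2,2+X).
\end{equation}
If $h_{\max}(X)$ is the maximum of this function, the interior of the momentum image is
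\[
\Omega=\{(X,h):X>-2,\ |h|<h_{\max}(X)\}.
\]

\subsection*{The Taylor series invariant}

Let $(X,Y)$, with $Y=Y(X,h)$ and $\partial_hY>0$, be the momentum map of Eliasson's normal form at the focus-focus point, and put $c=X+\ii Y$. For $X>0$ let $\mathcal A(X,h)$ be the signed area between the levels $H=0$ and $H=h$ in the reduced space. This is an action integral, and by a theorem of V\~u Ng\d{o}c \cite{VN03}
\begin{equation}\label{defS}
S(X,Y)=\mathcal A+\Im(c\log c-c)
\end{equation}
extends smoothly to a neighborhood of the origin. Its Taylor series is the \emph{Taylor series invariant}. Measuring $\arg c$ from another half-axis adds a multiple of $\frac\pi2X$ to $S$ and changes nothing else. We use the principal argument; to compare with \cite{PV,ADH}, add $\frac\pi2X$.

Pelayo and V\~u Ng\d{o}c \cite[Theorem 1.1]{PV} found the linear part of $S$, in which $Y$ has the coefficient $a_2=5\ln2$. Alonso, Dullin and Hohloch \cite{ADH} computed $S$ up to degree five, by a method of Dullin \cite{Du}. Their result begins
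\begin{equation}\label{adh}
S=5\ln2\;Y+\frac{XY}4-\frac{Y(39X^2+34Y^2)}{768}+\frac{XY(23X^2+34Y^2)}{1536}+\cdots.
\end{equation}

\subsection*{An exact Bohr--Sommerfeld rule}

The quantum system $(\hat J,\hat H)$ is defined for $\hbar=2/(n+1)$, $n=0,1,2,\dots$. We use the following description, from \cite[Theorem 1.2]{PV}. The eigenvalues of $\hat J$ are the numbers $1+X$ with $X\in\hbar\Z$, $X>-2$. Put $a=2/\hbar$ and $b=(2+X)/\hbar$. The corresponding eigenspace has dimension $N=\min(a,b)$, and $\hat H$ acts on it by the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries
\begin{equation}\label{jac}
(\hbar/2)^{3/2}\sqrt{k(a-k)(b-k)},\qquad 1\le k\le N-1.
\end{equation}

For pseudodifferential operators, V\~u Ng\d{o}c \cite{VN00} described the joint spectrum near a focus-focus value, modulo $\mathcal O(\hbar^\infty)$, by a singular Bohr--Sommerfeld rule. The rule involves a Gamma function and formal series in $\hbar$ which deform $Y$ and $S$. It was conjectured for the spin-oscillator in \cite[Section 5]{PV}, and Babelon, Cantini and Dou\c{c}ot \cite{BCD} derived a leading-order version for this model. Le Floch and V\~u Ng\d{o}c \cite{LV} later recovered $S$ from the spectrum as $\hbar\to0$. All these statements are asymptotic. Our main theorem holds at each fixed $\hbar$.

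We call $\sum f_g\hbar^{2g}$ \emph{Borel summable for all $\hbar>0$} if the series $\mathcal B(\tau)=\sum f_g\tau^{2g}/(2g)!$ converges near $0$, continues analytically with at most exponential growth to a sector around the positive axis, and is $\mathcal O(\ee^{\varepsilon\tau})$ on that axis for every $\varepsilon>0$. The sum is then $\hbar^{-1}\int_0^\infty\ee^{-\tau/\hbar}\mathcal B(\tau)\,\dd\tau$.

\begin{theorem}\label{main}
There are real-analytic functions $Y_g,W_g$ $(g\ge0)$ on all of $\Omega$, odd in $h$, with the following properties.
\begin{enumerate}
\item[(i)] At the origin, $Y_0$ has the Taylor series of Eliasson's function $Y$, and $W_0$ has that of $S(X,Y_0)$.
\item[(ii)] At every point of $\Omega$, the series $\sum Y_g\hbar^{2g}$ and $\sum W_g\hbar^{2g}$ are Borel summable for all $\hbar>0$. Their sums $\bY,\bW$ are real-analytic on $\Omega\times(0,\infty)$, and are asymptotic to these series uniformly on compact subsets of $\Omega$.
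\item[(iii)] Let $\hbar=2/(n+1)$ with $n\ge0$, let $1+X$ be any eigenvalue of $\hat J$, and let $h_0<\dots<h_{N-1}$ be the eigenvalues of $\hat H$ on its eigenspace. Then $h_k$ is the unique $h$ with $(X,h)\in\Omega$ and
\begin{equation}\label{BS}
\frac{\bW-\bY\ln(2\hbar)}{\hbar}-2\,\Im\log\Gamma\Big(\frac12+\frac{|X|+\ii\bY}{2\hbar}\Big)=(2k+1-N)\pi .
\end{equation}
\end{enumerate}
\end{theorem}

The sums are given explicitly in \eqref{YW} below. Let $\widehat Y=2h+\cdots$ and $\widehat W$ be the Taylor series in $(X,h,\hbar)$ of the two expansions at the origin. By analyticity, these data at the focus-focus point determine the whole joint spectrum for every $n$. We define the \emph{quantum Taylor series invariant} $\widehat S\in\R[[X,Y,\hbar]]$ by
\[
\widehat S(X,\widehat Y,\hbar)=\widehat W .
\]
It is odd in $Y$ and even in $\hbar$, and $\widehat S(X,Y,0)$ is the Taylor series invariant.

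\subsection*{The coefficients of the invariant}

Let $r,s\ge0$ be integers and $m=r+s+1$. Define $v_{-1}=0$, $v_0=1$ and
\begin{equation}\label{vk}
(k+1)\big(1+(k+1)\tfrac\hbar2\big)v_{k+1}=\xi v_k-(m-k)v_{k-1},
\end{equation}
where $\xi\in\Q[[\hbar]]$ is the unique root of the equation $v_m=0$ with constant term $r-s$. Let $M_k\in\Q[[\hbar]]$ be the Stirling series of $\hbar^{k/2}\,\Gamma(\frac1\hbar+\frac{k+1}2)/\Gamma(\frac1\hbar+\frac12)$, and put
\[
R_{r,s}=\frac{r!}{s!}\,(2\hbar)^{r-s}\,\frac{\sum_{j,k=0}^{m-1}v_jv_kM_{j+k}}{\sum_{j,k=0}^{m-1}(-1)^{j+k}v_jv_kM_{j+k}} .
\]

\begin{theorem}\label{coef}
Each $R_{r,s}$ is a power series in $\hbar$ with constant term $32^{r-s}$. If $\ell_d(r,s)$ denotes the coefficient of $\hbar^{d-1}$ in $\log R_{r,s}$, then the part of $\widehat S$ of total degree $d\ge1$ is
\[
-\ii\hbar^d\sum_{j+k\le d}\binom{\frac{X+\ii Y-\hbar}{2\hbar}}{j}\binom{\frac{X-\ii Y-\hbar}{2\hbar}}{k}\sum_{r=0}^j\sum_{s=0}^k(-1)^{j+k-r-s}\binom jr\binom ks\,\ell_d(r,s).
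\]
All coefficients other than $5\ln2$ are rational, and
\[
\widehat S=5\ln2\;Y+\frac{XY}4-\frac{Y(39X^2+34Y^2-59\hbar^2)}{768}+\frac{XY(23X^2+34Y^2-59\hbar^2)}{1536}+\mathcal O(5).
\]
\end{theorem}

The number $5\ln 2$ has an exact quantum counterpart. It shows that Borel summation cannot be replaced by convergence in Theorem \ref{main}.

\begin{theorem}\label{lin}
Let $a_2(\hbar)$ be the value of $\partial_h\bW/\partial_h\bY$ at $(X,h)=(0,0)$. In terms of Legendre functions and Euler's constant $\gamma$,
\[
a_2(\hbar)=\ln\frac\hbar2-\gamma+\frac{\int_0^\infty\ee^{-2\tau/\hbar}\,Q_{-1/2}(\cosh\tau)(\sinh\tau)^{-1/2}\,\dd\tau}{\int_0^\infty\ee^{-2\tau/\hbar}\,P_{-1/2}(\cosh\tau)(\sinh\tau)^{-1/2}\,\dd\tau}.
\]
Its asymptotic series is $\partial_Y\widehat S(0,0,\hbar)=5\ln2+\sum_{g\ge1}s_g\hbar^{2g}$, and
\[
s_g\sim(-1)^{g+1}\,\frac4{\pi^2}\,\frac{(2g-1)!\,(\ln g)^2}{(2\pi)^{2g}}\qquad(g\to\infty).
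\]
\end{theorem}

As an application we prove the formula for the smallest spectral gap proposed in \cite{PV}, with a corrected remainder (Corollary \ref{gap}). Our results concern the spin-oscillator only; we do not treat general Toeplitz operators.

The proofs use the spectral determinant of the radial sextic oscillator, in the tradition of Voros \cite{Vo}. Its functional relations, which we reprove in Section 2, are due to Suzuki \cite{Su} and Dorey, Dunning and Tateo \cite{DDT}. In Section 3 we construct $\bY,\bW$ from it and prove \eqref{BS}. Section 4 proves summability. Borel summability of WKB series is known, for small $\hbar$, along trajectories which avoid turning points \cite{DLS,Ni}. At the focus-focus value turning points collide, so this does not suffice. We show instead that the Gamma function cancels the zeros of the determinant exactly, also for complex $\hbar$, and this lets summability propagate from a small open set to all of $\Omega$. Section 5 computes the series.

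\section{Spectral determinants for quantum spin-oscillators}

From now on the letters $x,y,z,u,v$ no longer denote coordinates on $S^2\times\R^2$. We write $\vt=x\frac{\dd}{\dd x}$, and always $m=b-a$.

\subsection{Construction of the determinant}

For $E,a,b\in\C$ consider the Bender--Dunne polynomials \cite{BD} $p_k=p_k(E;a,b)$, given by
\[
p_{-1}=0,\qquad p_0=1,\qquad p_{k+1}=Ep_k+k(k+a)(k+b)p_{k-1},
\]
and the series
\[
u(x;E,a,b)=\sum_{k\ge0}\frac{p_k\,x^k}{k!\,\Gamma(k+a+1)}.
\]
It satisfies $u(-x;E,a,b)=u(x;-E,a,b)$ and
\begin{equation}\label{ode}
\vt(\vt+a)u=x^2(\vt+1+b)u+Exu .
\end{equation}
Equivalently, $\psi=x^{a/2}\ee^{-x^2/4}u$ solves
\begin{equation}\label{schr}
\vt^2\psi=P\psi,\qquad P(x;E,a,b)=\frac{x^4}4+\Big(b-\frac a2\Big)x^2+Ex+\frac{a^2}4 .
\end{equation}

\begin{lemma}\label{growth}
The limit $D(E;a,b)=\lim_{x\to+\infty}x^{1-m}\ee^{-x^2/2}u(x;E,a,b)$ exists and is entire on $\C^3$. With $\rho=2+|a|+|b|+|E|^{2/3}$ one has $|D|\le\rho^{C\rho}$ for an absolute constant $C$.
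\end{lemma}

\begin{proof}
We have $|p_k|\le2^k(k+\rho)^{3k/2}$ by induction, and $|1/\Gamma(k+a+1)|\le\rho^{C\rho}2^k/k!$. So $u$ is entire in all variables, and $|u|\le\rho^{C\rho}$ for $|x|\le2x_0$, where $x_0=2\sqrt\rho$. Put
\[
w=x^{1-m}\ee^{-x^2/2}u,\qquad M=x^{2b-a-2}\ee^{x^2/2},\qquad q=Ex+\tfrac{a^2}4-(b-\tfrac a2-1)^2.
\]
Then $\vt(M\vt w)=Mqw$, that is,
\[
w(x)=w(x_0)+k(x,x_0)\,\vt w(x_0)+\int_{x_0}^xk(x,y)q(y)w(y)\frac{\dd y}y,\qquad k(x,y)=M(y)\int_y^x\frac{\dd s}{sM(s)}.
\]
For $x\ge x_0$ we have $\vt\ln|M|\ge x^2/2$, hence $|k(x,y)|\le2/y^2$. Since $\int_{x_0}^\infty|q|y^{-3}\dd y=\mathcal O(\rho)$, Gronwall's inequality gives $|w|\le\rho^{C\rho}$. The integral equation then shows that $w$ converges, locally uniformly in the parameters.
\end{proof}

By the classical theory of irregular singular points, \eqref{ode} has in each closed quadrant a basis of solutions asymptotic to $x^{-b-1}$ and $x^{m-1}\ee^{x^2/2}$, and these asymptotics may be differentiated. Therefore
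\begin{equation}\label{asy}
u=(D+o(1))\,x^{m-1}\ee^{x^2/2}+\mathcal O(|x^{-b-1}|)\qquad(x\to\infty,\ \Re x\ge0).
\end{equation}
If $D=0$, then $\psi$ has Gaussian decay in $|\arg x|<\pi/4$.

The semiclassical scaling is
\begin{equation}\label{scale}
(E,a,b)=(t^{3/2}e,\,t\alpha,\,t\beta),\qquad t=1/\hbar.
\end{equation}
Under it, $\phi(x)=\psi(\sqrt t\,x)$ solves $\vt^2\phi=t^2P(x;e,\alpha,\beta)\phi$. If $\Re t>0$, $\alpha\ge0$ and $D(E;a,b)=0$, then $\phi\not\equiv0$ and integration by parts gives
\begin{equation}\label{green}
\int_0^\infty P(x;e,\alpha,\beta)\,|\phi|^2\frac{\dd x}x+t^{-2}\int_0^\infty|\vt\phi|^2\frac{\dd x}x=0 .
\end{equation}

\subsection{Functional relations}

Parts (b)--(d) below are forms of the second, third and fifth spectral equivalences of \cite{DDT}. We give direct proofs, which also fix the constants.

\begin{prop}\label{rel}
For all $E,a,b\in\C$:
\begin{enumerate}
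\item[(a)] $D(0;a,b)=\sqrt{2\pi}\,2^{-(a+b)/2}\big/\big(\Gamma(\frac{a+1}2)\Gamma(\frac{b+1}2)\big)$;
\item[(b)] $D(E;a,b)=D(E;b,a)$;
\item[(c)] $D(E;-N,b)=p_N(E;-N,b)\,D(E;N,N+b)$ for integers $N\ge1$;
\item[(d)] $\ee^{\ii\pi m/2}D(E;a,b)+\ee^{-\ii\pi m/2}D(-E;a,b)=\sqrt{2\pi}\,D(-\ii E;b,m)\,D(\ii E;a,-m)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $E=0$ we have $u={}_1F_1(\frac{b+1}2;1+\frac a2;\frac{x^2}2)/\Gamma(a+1)$. Use the asymptotics of ${}_1F_1$ and the duplication formula.

(b) By analyticity we may take $b>a>-1$. As $p_k$ is symmetric in $a$ and $b$,
\[
x^bu(x;E,b,a)=\frac1{\Gamma(m)}\int_0^x(x-y)^{m-1}y^au(y;E,a,b)\,\dd y=(D(E;a,b)+o(1))\,x^{a-1}\ee^{x^2/2}.
\]

(c) The recursion gives $p_{N+k}(E;-N,b)=p_N(E;-N,b)\,p_k(E;N,N+b)$. Hence
\[
u(x;E,-N,b)=p_N(E;-N,b)\,x^Nu(x;E,N,N+b).
\]

(d) We may take $-1<a<0<b$. Let $g(y)=y^bu(\ii y;-\ii E,b,m)$ for $-\pi\le\arg y\le0$. By \eqref{asy},
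\begin{equation}\label{gas}
g(y)=(\kappa+o(1))(\ii y)^{m-1}\ee^{-y^2/2}+\mathcal O(|y|^{a-1}),\qquad\kappa=\ee^{-\ii\pi b/2}D(-\ii E;b,m).
\end{equation}
The function $g$ satisfies $\partial_y(\vt_y-b)g=-y(\vt_y+1-a)g+Eg$, whose Laplace transform is \eqref{ode}. So
\[
U_\pm(x)=\int_0^{\pm\infty}\ee^{-xy}g(y)\,\dd y\qquad(\pm\Re x\ge0)
\]
solve \eqref{ode}. By Watson's lemma $U_+\sim x^{-b-1}$ on $\arg x=0$ and $U_-\sim x^{-b-1}$ on $\arg x=\pi$. For $x=\ii\xi$, $\xi>0$, the difference $U_+-U_-$ is an absolutely convergent integral over $\R$. Move it to the line $\Im y=-\xi$. Then \eqref{gas} gives
\[
(U_+-U_-)(\ii\xi)=\sqrt{2\pi}\,(\kappa+o(1))\,\xi^{m-1}\ee^{-\xi^2/2}\qquad(\xi\to+\infty).
\]
Also $P(\ii x;E,a,b)=P(x;\ii E,a,-m)$, so
\[
u(\ii\xi;E,a,b)=\ee^{-\xi^2/2}u(\xi;\ii E,a,-m)=(D(\ii E;a,-m)+o(1))\,\xi^{-b-1}.
\]
For a solution $U$ of \eqref{ode}, the Wronskian $\omega(U)=x^a\ee^{-x^2/2}(U\vt u-u\,\vt U)$ is constant. Evaluating at infinity on the rays $\arg x=0,\pi,\pi/2$ in turn, we get
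\begin{gather*}
\omega(U_+)=D(E;a,b),\qquad\omega(U_-)=-\ee^{-\ii\pi m}D(-E;a,b),\\
\omega(U_+-U_-)=\sqrt{2\pi}\,\kappa\,\ee^{\ii\pi a/2}D(\ii E;a,-m).
\end{gather*}
Linearity of $\omega$ gives (d).
\end{proof}

\section{Exact spectral theory for quantum spin-oscillators}

In this section we define $\bY$ and $\bW$ for all $\hbar$ with $\Re\hbar>0$, and we prove Theorem \ref{main}(iii).

Let $\mathcal C$ be the set of real $z=(e,\alpha,\beta)$ such that $e^2<4p(\alpha-p)(\beta-p)$ for some $p$ with $0<p<\min(\alpha,\beta)$. We identify $\Omega$ with the slice $\alpha=2$ by $z=(2^{3/2}h,2,2+X)$, and we keep the scaling \eqref{scale}. The identity
\[
P(x;e,\alpha,\beta)=\Big(\frac{x^2-\alpha}2+p\Big)^2+(\beta-p)x^2+ex+p(\alpha-p)
\]
shows that $P(x;z)>0$ for $x\in\R$ and $z\in\mathcal C$.

\subsection{Construction of the two functions}

\begin{lemma}\label{cone}
Let $z\in\mathcal C$ and $\Re t>0$. Then $D(\pm E;a,b)\ne0$. Put
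\[
\nu=\frac1{2\pi}\log\frac{D(E;a,b)}{D(-E;a,b)},
\]
with the branch vanishing at $e=0$. For $e\ge0$, $\nu$ lies in the closed convex cone generated by $1$ and $t^2$.
\end{lemma}

\begin{proof}
Fix $\alpha,\beta,t$, and let $-e_j$ be the zeros of $e\mapsto D(t^{3/2}e;a,b)$. If $(s,\alpha,\beta)\in\mathcal C$, then \eqref{green} gives
\[
(e_j+s)\int_0^\infty|\phi|^2\dd x=\int_0^\infty P(x;s,\alpha,\beta)|\phi|^2\frac{\dd x}x+t^{-2}\int_0^\infty|\vt\phi|^2\frac{\dd x}x .
\]
Since $|\arg t^{-2}|<\pi$, the number $e_j+s$ is a nonzero element of the cone generated by $1$ and $t^{-2}$. This proves the first claim. By Lemma \ref{growth} the function has order less than one, so Hadamard's theorem gives $2\pi\nu=\sum_j\int_{-e}^e\dd s/(e_j+s)$. This proves the second.
\end{proof}

Wherever $\nu$ is defined, set
\[
G=\ee^{-\pi\nu}D(E;a,b),\qquad f=\frac{1+m}2+\ii\nu,\qquad D_1=D(\ii E;b,m),\qquad D_2=D(-\ii E;a,-m).
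\]
The function $G$ has no zeros, is even in $e$, and is symmetric in $\alpha,\beta$. Proposition \ref{rel}(d), with $-E$ in place of $E$, becomes
\begin{equation}\label{fact}
D_1D_2=\sqrt{2/\pi}\;G\sin\pi f,\qquad\text{that is,}\qquad D_1\Gamma(f)\cdot D_2\Gamma(1-f)=\sqrt{2\pi}\,G .
\end{equation}
Hence the meromorphic function
\[
F=D_1\,\Gamma(f)
\]
is holomorphic and nonzero at every point where the following condition holds:
\begin{equation}\label{star}
D_1\ne0\ \text{ if } f\in\{1,2,\dots\},\qquad D_2\ne0\ \text{ if } f\in\{0,-1,\dots\}.
\end{equation}

\begin{lemma}\label{half}
Condition \eqref{star} holds for all $z\in\mathcal C$ and $\Re t>0$.
\end{lemma}

\begin{proof}
The involution $(e,\alpha,\beta)\mapsto(-e,\beta,\alpha)$ exchanges $D_1$ with $D_2$ and $f$ with $1-f$. So it suffices to prove that $D_1\ne0$ when $f\in[1,\infty)$. The map $(e,t)\mapsto(-e,\bar t)$ conjugates $D_1$ and $f$, so we may assume $\theta=\arg t\in[0,\pi/2)$.

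If $e=0$, then $(1+m)/2=f\ge1$, and $D_1\neq0$ by Proposition \ref{rel}(a). Suppose that $e\ne0$ and $D_1=0$. The imaginary part of \eqref{green}, for the parameters $(\ii e,\beta,\beta-\alpha)$, reads
\[
e\int_0^\infty|\phi|^2\dd x=|t|^{-2}\sin2\theta\int_0^\infty|\vt\phi|^2\frac{\dd x}x .
\]
Thus $e>0$ and $\theta>0$. By Lemma \ref{cone}, $\ii\nu$ lies in the sector $\frac\pi2\le\arg\le\frac\pi2+2\theta$. So both $\ii\nu$ and $m=t(\beta-\alpha)$ lie in the closed half-plane $\theta\le\arg\le\theta+\pi$, which contains no positive number. Hence $f-\frac12$ is not positive, a contradiction.
\end{proof}

We can now define, for $z\in\mathcal C$ and $\Re\hbar>0$,
\begin{equation}\label{YW}
\bY=2\hbar\nu,\qquad
\bW=\frac\hbar\ii\log\frac{D(\ii E;b,m)\,\Gamma(\frac{1+m}2+\ii\nu)}{D(-\ii E;b,m)\,\Gamma(\frac{1+m}2-\ii\nu)}+\bY\ln(2\hbar).
\end{equation}
The quotient is $F(e)/F(-e)$, and its logarithm is taken to vanish at $e=0$. Both functions are analytic, odd in $e$, and real for $\hbar>0$. They are also symmetric in $\alpha,\beta$, because $F(e,\alpha,\beta)F(-e,\beta,\alpha)=\sqrt{2\pi}\,G$ is even in $e$.

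\subsection{Proof of Theorem \ref{main}(iii)}

By this symmetry we may assume $N=a\le b$, so that $m=|X|/\hbar$. By \eqref{YW} and Proposition \ref{rel}(b), the left side of \eqref{BS} is
\begin{equation}\label{Phi}
\Phi=2\arg D(\ii E;m,b)=2\sum_j\arctan(E/E_j).
\end{equation}
Here the $-E_j$ are the zeros of $D(\,\cdot\,;m,b)$, and $E_j>0$ by \eqref{green}.

Divide the matrix \eqref{jac} by $(\hbar/2)^{3/2}$ and reverse the order of the basis. The squared entries become $k(a-k)(k+m)$, so the characteristic polynomial is $p_a(E;-a,m)$. Apply Proposition \ref{rel}(d) to the triple $(\ii E,m,b)$, and then use (b) and (c):
\[
2\,|D(\ii E;m,b)|\cos\frac{\Phi+\pi N}2=\sqrt{2\pi}\,D(E;b,a)\,D(-E;m,-a)=(-1)^N\sqrt{2\pi}\,G^2\,p_a(E;-a,m).
\]
So for $(X,h)\in\Omega$, the number $h$ is an eigenvalue exactly when $\Phi\in(1-N)\pi+2\pi\Z$.

The $k$-th entry in \eqref{jac} is half the amplitude in \eqref{red} at $p=k\hbar$. The matrix therefore has norm at most $h_{\max}\cos\frac\pi{N+1}$, and all its $N$ simple eigenvalues lie in $(-h_{\max},h_{\max})$. In particular $\Phi$ is not constant, so by \eqref{Phi} it is odd and strictly increasing. Its range is a symmetric interval containing exactly $N$ points of $(1-N)\pi+2\pi\Z$. These are the points $(2k+1-N)\pi$, $0\le k<N$. \qed

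\section{Summability theory for quantum spin-oscillators}

In this section we prove Theorem \ref{main}(ii), in four stages. We write $U$ for a complex neighborhood of a compact set of parameters, and
\[
\Sigma=\{|t|>R,\ |\arg t|<\pi/2+\delta\},\qquad R,\delta>0.
\]
Both sets will be shrunk finitely many times. A holomorphic function $A$ on $U\times\Sigma$ is \emph{Gevrey} if there are $A_k$ and $C$ with $|A-\sum_{k<n}A_kt^{-k}|\le C^{n+1}n!\,|t|^{-n}$ for all $n$.

We use two standard characterizations, valid up to shrinking (see \cite{Ba}). First, $A$ is Gevrey if and only if $A=t\int_0^\infty\ee^{-t\tau}\mathcal B\,\dd\tau$, where $\mathcal B$ is holomorphic and of uniformly exponential growth on the union of a disc about $0$ and a sector about $\R_+$. In that case $\mathcal B=\sum A_k\tau^k/k!$. Second, $A$ is Gevrey if and only if $|\partial_\hbar^kA|\le C^{k+1}k!^2$ for all $k$. In particular the class is stable under composition.

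\subsection*{Stage 1 --- The determinant in the absence of turning points}

Let $y=\sum_gy_g(x;z)\,t^{-2g}$, with $y_0=\sqrt P$, be the formal solution of $y^2+t^{-2}y^{1/2}\vt^2(y^{-1/2})=P$. The next lemma is of a known type \cite{DLS,Ni}. We prove the version with parameters that we need.

\begin{lemma}\label{wkb}
For each compact subset of $\mathcal C$ there are $U$, $\Sigma$ and a Gevrey function $A$, vanishing at $e=0$, such that
\[
D(E;a,b)=D(0;a,b)\,\ee^{tA(z,t)},\qquad
A\sim\sum_{g\ge0}t^{-2g}\int_0^\infty\big(y_g(x;e,\alpha,\beta)-y_g(x;0,\alpha,\beta)\big)\frac{\dd x}x .
\]
\end{lemma}

\begin{proof}
Put $\zeta=\int_1^x\sqrt P\,\dd x/x$ and $\phi=P^{-1/4}\ee^{t\zeta}\eta$. The equation $\vt^2\phi=t^2P\phi$ becomes $\eta''+2t\eta'=V\eta$, where $V=P^{-1/4}\partial_\zeta^2P^{1/4}$. As a function of $x$, $V$ is rational, $\mathcal O(x)$ at $0$ and $\mathcal O(x^{-4})$ at $\infty$.

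Near $x=0$, $x$ is a holomorphic function of $\ee^{2\zeta/\alpha}$. Near $\infty$, $\zeta\sim x^2/4$ in sectors. In between $P>0$. Hence, for some $\varepsilon>0$ and all $z\in U$, the function $V$ is holomorphic in $|\Im\zeta|<\varepsilon(1+|\Re\zeta|)$, depends holomorphically on $z$, and satisfies $|V|\le C(1+|\zeta|)^{-2}$.

For real $z$ and $t>0$, the solution which decays at $x=0$ is, up to a factor, given by
\[
\eta(\zeta)=1+\int_{-\infty}^\zeta\frac{1-\ee^{-2t(\zeta-\zeta')}}{2t}\,V(\zeta')\eta(\zeta')\,\dd\zeta' .
\]
Let $\eta_\infty=\eta(+\infty)=1+\frac1{2t}\int_\R V\eta$. Comparing the normalizations at $x=0$ and $x=\infty$, we get the asserted identity with
\[
A=\int_0^\infty\Big(\sqrt{P(x;e,\alpha,\beta)}-\sqrt{P(x;0,\alpha,\beta)}\Big)\frac{\dd x}x+\frac1t\log\frac{\eta_\infty(e)}{\eta_\infty(0)} .
\]
Iterate the integral equation. In the integral over $\zeta_1<\dots<\zeta_n$, write each kernel as $\int_0^{\zeta_j-\zeta_{j-1}}\ee^{-2ts_j}\dd s_j$ and substitute $\zeta_j=r_j+s_2+\dots+s_j$. This gives
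\[
\eta_\infty=1+\frac1{2t}\Big(\int_\R V+\int_0^\infty\ee^{-2t\tau}k(\tau)\,\dd\tau\Big),
\]
\[
k(\tau)=\sum_{n\ge2}\tau^{n-2}\int_{0=\lambda_1\le\dots\le\lambda_n=1}\ \int_{r_1<\dots<r_n}\prod_{j=1}^nV(r_j+\lambda_j\tau)\,\dd r\,\dd\lambda_2\cdots\dd\lambda_{n-1}.
\]
In a strip about $\R$ the $n$-th term is holomorphic and at most $C^n|\tau|^{n-2}/(n-2)!$. The domain of $r$ is invariant under dilations, so we may rotate all the $r_j$ by a common small angle. This continues $k$, with the same bound, to the rotated strips, which cover a disc and a sector. Hence $\eta_\infty=1+\mathcal O(1/t)$ is Gevrey, and so is $A$. The identity extends to $U\times\Sigma$ by analytic continuation.

Finally, $\phi$ has the usual WKB expansion $y^{-1/2}\exp(t\int y\,\dd x/x)$, and $y/y_0\to1$ termwise at both ends. This identifies the coefficients.
\end{proof}

In particular $\nu$ extends to $U\times\Sigma$, and $\bY=(A(e)-A(-e))/\pi$ is Gevrey. Its expansion $\sum Y_g\hbar^{2g}$ has the analytic coefficients
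\[
Y_g=\frac1\pi\int_0^\infty\big(y_g(x;e,\alpha,\beta)-y_g(x;-e,\alpha,\beta)\big)\frac{\dd x}x .
\]
Note that $\partial_hY_0>0$ on $\Omega$.

\subsection*{Stage 2 --- Cancellation of zeros and poles in a wide sector}

We return to the slice $\Omega$. For small $\varepsilon>0$ let
\[
K_\varepsilon=\{-2+\varepsilon\le X\le1/\varepsilon,\ |h|\le(1-\varepsilon)h_{\max}(X)\}.
\]
We take $U$ to be the set of points of $\C^2$ within some small distance of $K_\varepsilon$. It is connected, and stable under $h\mapsto sh$ for $s\in[-1,1]$.

\begin{prop}\label{wide}
For suitable $U$ and $\Sigma$, the function $F$ is holomorphic and has no zeros on $U\times\Sigma$. The function $\bW$ is holomorphic there, and $\bW=\mathcal O(|t|)$.
\end{prop}

\begin{proof}
Let $L$ and $L'$ be the images of $K_\varepsilon$ and $K_{\varepsilon/2}$ under the diffeomorphism $(X,Y_0)$. Then $L$ lies in the interior of $L'$, and $L'$ is stable under $Y\mapsto sY$, $s\in[-1,1]$. Since $\bY=Y_0+\mathcal O(t^{-2})$, the implicit function theorem lets us use $(X,Y,t)$, with $Y=\bY$, as holomorphic coordinates. Here $(X,Y)$ ranges over a fixed complex neighborhood of $L'$, and $t\in\Sigma$. In these coordinates $h=0$ when $Y=0$, and
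\[
f=\tfrac12+\tfrac12\,tc,\qquad c=X+\ii Y .
\]
For $k\in\Z$ let $Z_k=\{f=k\}=\{tc=2k-1\}$. As $\sin\pi f$ has a simple zero along $Z_k$, \eqref{fact} shows that exactly one of $D_1,D_2$ vanishes at each point of $Z_k$. Both zero sets are closed, so the choice is constant along any path in $Z_k$.

Take a point of $Z_k$ with $(X,Y)$ within $\delta'$ of $L$ and $|\arg t|<\frac\pi2+\delta'$, where $\delta'$ is small and independent of $k$. We move it inside $Z_k$ in three steps.
\begin{enumerate}
\item Move $(X,Y)$ linearly to the real point $(\Re c,\Im c)$. This fixes $c$ and $t$.
\item If $\Re t\le0$, rotate $t$ by the angle $\delta'$ into the half-plane $\Re t>0$, and rotate $c$ by the opposite angle, keeping $(X,Y)$ real. We are now at a point of $L'$ with $X\ne0$.
\item Let $Y$ decrease in modulus to $0$, with $t=(2k-1)/c$. Then $|t|$ increases and $|\arg t|$ decreases, so $t$ stays in $\Sigma$.
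\end{enumerate}
At the endpoint $E=0$, $m=2k-1$ and $b>0$. By Proposition \ref{rel}(a), $D_1$ vanishes there exactly when $k\le0$. So \eqref{star} holds at the initial point. This proves the first claim, and \eqref{YW} then defines $\bW$ on $U\times\Sigma$.

Where $\operatorname{dist}(f,\Z)\ge\frac14$, Lemma \ref{growth} and Stirling's formula bound both $F=D_1\Gamma(f)$ and $D_2\Gamma(1-f)$ by $\ee^{C|t|^2}$. Elsewhere the same bounds follow from the maximum principle, on discs of radius $1/(2|t|)$ in the variable $Y$. Lemma \ref{wkb} and Proposition \ref{rel}(a) give $|1/G|\le\ee^{C|t|^2}$. By \eqref{fact}, the harmonic function $\ln|F|$ is therefore $\mathcal O(|t|^2)$. So is $\partial_h\log F$, on a smaller $U$. Integrating from $h=0$ gives $\bW=\mathcal O(|t|)$.
\end{proof}

\subsection*{Stage 3 --- The expansion on a small open set}

Let $U_0\subset U$ be a small complex neighborhood of $(X,h)=(1,0)$. There, Lemma \ref{wkb} at the point $(0,1,3)\in\mathcal C$ applies to $D(\pm\ii E;m,b)$. Write
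\[
\log\Gamma(\tfrac12+s)=s\log s-s+\tfrac12\ln2\pi+\varrho(s).
\]
The remainder $\varrho$ has a Gevrey expansion in odd powers of $1/s$ for $|\arg s|\le3\pi/4$. With $\Lambda(w)=w\log w-w+\frac2t\varrho(tw/2)$, the terms in $\ln t$ cancel in \eqref{YW}, and
\[
\bW=\frac{A(\ii e,X,2+X,t)-A(-\ii e,X,2+X,t)}{\ii}+\frac{\Lambda(X+\ii\bY)-\Lambda(X-\ii\bY)}{2\ii}.
\]
Thus $\bW$ is Gevrey on $U_0\times\Sigma$, with an expansion $\sum W_g\hbar^{2g}$ in even powers of $\hbar$.

\subsection*{Stage 4 --- Propagation to all of $\Omega$ and to all $\hbar$}

Let $\mathcal L$ be the boundary of $\{|t|>2R,\ |\arg t|<\frac{\pi+\delta}2\}$, oriented upwards, and put
\[
B(z,\tau)=\frac1{2\pi\ii}\int_{\mathcal L}\ee^{t\tau}\,t^{-3}\,\bW(z,t)\,\dd t .
\]
By Proposition \ref{wide}, $B$ is holomorphic for $z\in U$ and $|\arg\tau|<\delta/2$, and $|B|\le C\ee^{2R|\tau|}$. Moreover $\bW=t^3\int_0^\infty\ee^{-t\tau}B\,\dd\tau$ for $\Re t>2R$. By Stage 3, for $z\in U_0$ the function $B$ extends boundedly to a disc $|\tau|<2r$, where it equals $\sum W_g\tau^{2g+2}/(2g+2)!$.

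We extend $B$ across $\tau=0$ for all $z$, by the argument used for cross theorems on separately analytic functions \cite{JP}. For $0<\tau_0<r$ write $B=\sum_kb_k(z)(\tau-\tau_0)^k$. Cauchy's estimates give
\[
|b_k|\le C(\tau_0\sin\tfrac\delta2)^{-k}\ \text{ on }U,\qquad|b_k|\le Cr^{-k}\ \text{ on }U_0 .
\]
Let $U'\Subset U$ be a connected neighborhood of $K_\varepsilon$. By the three circles theorem along chains of balls, there is $\omega\in(0,1)$ such that
\[
\sup_{U'}|g|\le(\sup_{U_0}|g|)^\omega(\sup_U|g|)^{1-\omega}
\]
for every bounded holomorphic $g$ on $U$. So for $z\in U'$ the series converges on the disc about $\tau_0$ of radius $r^\omega(\tau_0\sin\frac\delta2)^{1-\omega}$. For small $\tau_0$ this radius exceeds $2\tau_0$. Hence $B$ is holomorphic on $U'\times\{|\tau|<\tau_0\}$.

Its Taylor coefficients in $\tau$ are holomorphic on $U'$. They continue the $W_g$ from $U_0$, and those which vanish on $U_0$ vanish identically. Two integrations by parts give
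\begin{equation}\label{lap}
\bW=t\int_0^\infty\ee^{-t\tau}\,\partial_\tau^2B\,\dd\tau,\qquad\partial_\tau^2B=\sum_gW_g\frac{\tau^{2g}}{(2g)!}.
\end{equation}
So $\bW$ is Gevrey on a complex neighborhood of $K_\varepsilon$, for every $\varepsilon$.

Finally let $z\in K_\varepsilon$. By Lemma \ref{half} and Proposition \ref{wide}, $\bW(z,\cdot)$ is holomorphic on $\Sigma\cup\{\Re t>0\}$. For any $\varepsilon'>0$ we can therefore deform a bounded part of $\mathcal L$ so that the whole contour lies in $\Re t\le\varepsilon'$. This gives $\partial^2_\tau B=\mathcal O(\ee^{\varepsilon'\tau})$ as $\tau\to+\infty$, and \eqref{lap} extends to all $\Re t>0$ by analytic continuation. The same deformation applies to $\bY$, by Lemmas \ref{cone} and \ref{wkb}. This proves Theorem \ref{main}(ii). \qed

\section{Singularity theory for quantum spin-oscillators}

In this section we identify the series and compute them. We use that the expansions of $\bY$ and $\bW$ are uniform on a complex neighborhood of the origin. At $X=h=0$ we have $P=(x^2+2)^2/4$, so $\partial_hY_0(0,0)=\frac{2^{3/2}}\pi\int_0^\infty P^{-1/2}\dd x=2$.

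\subsection{The classical limit: proof of Theorem \ref{main}(i)}

Fix a rational $X>0$, and let $\hbar\to0$ along values for which $a$ and $b$ are integers. Expand the trace of the $r$-th power of the matrix \eqref{jac} as a sum over closed walks. After multiplication by $2\pi\hbar$ it becomes, up to $o(1)$, a Riemann sum for $\iint H^r\,\dd p\,\dd\varphi$, with $H$ as in \eqref{red}. Convergence of moments implies that $2\pi\hbar$ times the number of eigenvalues in $(0,h]$ tends to $\mathcal A(X,h)$.

By \eqref{BS} this number is $\Phi/2\pi+\mathcal O(1)$. Stirling's formula now gives
\[
\mathcal A=W_0-\Im(c_0\log c_0-c_0),\qquad c_0=X+\ii Y_0 .
\]
By continuity and parity this holds on $\Omega\cap\{X>0\}$. With \eqref{defS} we get, near the origin,
\[
W_0-S(X,Y)=\Im(c_0\log c_0-c_0)-\Im(c\log c-c)\qquad(X>0).
\]
Restrict this to a ray $(X,h)=\lambda(1,\sigma)$, $\lambda\ge0$. The left side is smooth at $\lambda=0$. The right side is $(Y_0-Y)\ln\lambda$ plus a smooth function, because $c/\lambda$ and $c_0/\lambda$ are smooth with real part $1$. So $Y_0-Y$ is flat on every such ray, and then so is $W_0-S(X,Y)$. Both functions therefore have zero Taylor series. This completes the proof of Theorem \ref{main}. \qed

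\subsection{Computation of all coefficients: proof of Theorem \ref{coef}}

The idea is to evaluate $\bY$ and $\bW$ at complex points where \eqref{ode} has a polynomial solution. Fix $r,s$, and put $m=r+s+1$, $a=2/\hbar$, $b=a+m$, with $\hbar>0$ small.

\medskip\noindent\emph{Step 1: The root $\xi$.} The equation $v_m=0$ has degree $m$ in $\xi$. For $\hbar=0$, the coefficients of $(1+y)^r(1-y)^s$ solve \eqref{vk} with $\xi=r-s$. As $(r,s)$ varies with $m$ fixed, this gives $m$ distinct roots. Hence $\xi\in\Q[[\hbar]]$ exists, is unique, and converges.

Put $\epsilon=\sqrt a\,\xi$. Then \eqref{vk} is the recursion for the coefficients of $u(\sqrt a\,y;\epsilon,a,-m)$. So $p_m(\epsilon;a,-m)=0$, and this function is a constant multiple of $v(y)=\sum_{k<m}v_ky^k$.

\medskip\noindent\emph{Step 2: The value of $\bY$.} Take $\ii E=\epsilon$, that is, $(X,h)=(m\hbar,-\ii\xi\hbar/2)$. The polynomial $p_m$ is even or odd, so $D_2=D(-\epsilon;a,-m)=0$ by Proposition \ref{rel}(b),(c). By \eqref{fact}, $f$ is an integer. But $\bY=2h+\mathcal O(\hbar^2)$ gives $f=r+1+\mathcal O(\hbar)$. Hence $f=r+1$ and $\bY=-\ii(r-s)\hbar$ exactly. Now \eqref{YW} yields
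\begin{equation}\label{val}
\ee^{\ii\bW/\hbar}=\frac{r!}{s!}\,(2\hbar)^{r-s}\,\frac{D(\epsilon;b,m)}{D(-\epsilon;b,m)} .
\end{equation}

\medskip\noindent\emph{Step 3: The value of $\bW$.} Let $u$ and $\psi$ have the parameters $(\epsilon,a,-m)$, and let a dot denote the derivative in the first parameter. From \eqref{schr}, $\vt(\psi\,\vt\dot\psi-\dot\psi\,\vt\psi)=x\psi^2$. Let $l$ be the coefficient of $x^{m-1}$ in $u$. Integrating, and using Proposition \ref{rel}(b),(c), we obtain
\[
\int_0^\infty x^a\ee^{-x^2/2}u^2\,\dd x=l\,\dot D(\epsilon;a,-m)=l\,\dot p_m(\epsilon;a,-m)\,D(\epsilon;b,m).
\]
The product $l\,\dot p_m$ is even in $\epsilon$, while changing $\epsilon$ to $-\epsilon$ changes $u(x)$ to $u(-x)$. So the last quotient in \eqref{val} is $\langle v(y)^2\rangle/\langle v(-y)^2\rangle$. Here $y=x/\sqrt a$, and the mean is taken with respect to the weight $x^a\ee^{-x^2/2}$ on $x>0$.

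The moment $\langle y^k\rangle$ has the asymptotic series $M_k$. Both means are bounded below by a power of $\hbar$, because $v(0)=1$, $\deg v<m$, and the density of $y$ is at least a constant times $\hbar^{-1/2}$ on $|y-1|\le\sqrt\hbar$. Their asymptotic series are thus nonzero, and \eqref{val} gives the formal identity
\[
\exp\Big(\frac\ii\hbar\,\widehat S\big((r+s+1)\hbar,\,-\ii(r-s)\hbar,\,\hbar\big)\Big)=R_{r,s}.
\]

\medskip\noindent\emph{Step 4: Interpolation.} Let $S_d$ be the part of $\widehat S$ of degree $d$. We have shown that $R_{r,s}$ is a power series and that
\[
\ii\,S_d(r+s+1,-\ii(r-s),1)=\ell_d(r,s).
\]
The left side is a polynomial of degree at most $d$ in $(r,s)$. Newton's interpolation formula and homogeneity give the formula of the theorem. For $d\ge2$ the numbers $\ell_d(r,s)$ are rational. So the coefficients of $S_d$ lie in $\Q(\ii)\cap\R=\Q$.

For $(r,s)=(1,0)$ we have $v=1+y/\sqrt{1+\hbar/2}$ and $M_2=1+\hbar/2$. Hence
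\[
R_{1,0}=2\hbar\,\frac{\sqrt{1+\hbar/2}+M_1}{\sqrt{1+\hbar/2}-M_1},\qquad\log M_1=\frac\hbar8-\frac{\hbar^3}{192}+\mathcal O(\hbar^5),
\]
and so
\[
\log R_{1,0}=5\ln2+\frac\hbar2-\frac{63\,\hbar^2}{768}-\frac{\hbar^3}{768}+\mathcal O(\hbar^4).
\]
This recovers $S_1=5\ln2\;Y$, and gives $R_{r,s}(0)=32^{r-s}$. By parity, the only terms of degree at most four not in \eqref{adh} are of the form $\kappa Y\hbar^2/768$ and $\kappa'XY\hbar^2/1536$. The last display says that $-122+\kappa=-63$ and $58+\kappa'=-1$. Thus $\kappa=59$ and $\kappa'=-59$. \qed

\subsection{The linear term: proof of Theorem \ref{lin}}

For $a,b\ge0$ let $Z(a,b)=\partial_E\log D(0;a,b)$, and let $\Psi=\Gamma'/\Gamma$. By \eqref{YW}, with $a=2/\hbar$,
\begin{equation}\label{a2}
a_2(\hbar)=\pi\,\frac{Z(a,0)}{Z(a,a)}+\Psi(\tfrac12)+\ln(2\hbar),\qquad\Psi(\tfrac12)=-\gamma-2\ln2 .
\end{equation}
To compute $Z$, put $N_k=\prod_{\sigma}2^{k/2}\Gamma(\frac{k+\sigma+1}2)$, where $\sigma$ runs over $0,a,b$. The numbers $q_k=N_0p_k/N_k$ satisfy
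\[
q_{k+1}=q_{k-1}+E\,\frac{N_k}{N_{k+1}}\,q_k,\qquad q_{-1}=0,\quad q_0=1.
\]
Modulo $E^2$, the even $q_k$ equal $1$ and the odd ones tend to $E\sum_jN_{2j}/N_{2j+1}$. Consecutive terms of $\sum N_kx^k/(k!\,\Gamma(k+a+1))$ have ratio $\sim x/\sqrt k$. As $x\to\infty$ this sum concentrates on $k\sim x^2$, so its even and odd parts are asymptotically equal. Hence
\[
Z(a,b)=\sum_{j\ge0}\frac{N_{2j}}{N_{2j+1}}=\frac1{2\sqrt\pi}\int_0^\infty\!\!\int_0^\infty\frac{\ee^{-as-bs'}\,\dd s\,\dd s'}{\sqrt{\sinh s\,\sinh s'\,\sinh(s+s')}} .
\]
For the second equality, write the factors with $\sigma=a,b$ as Beta integrals and sum the binomial series. The classical integral representations of the Legendre functions give
\[
\int_0^\tau\frac{\dd s}{\sqrt{\sinh s\,\sinh(\tau-s)}}=\pi P_{-1/2}(\cosh\tau),\qquad
\int_0^\infty\frac{\dd s}{\sqrt{\sinh s\,\sinh(\tau+s)}}=Q_{-1/2}(\cosh\tau).
\]
With \eqref{a2}, these yield the formula for $a_2(\hbar)$. Its asymptotic series is $\partial_Y\widehat S(0,0,\hbar)$ by the chain rule.

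Define even functions $\phi=\sum\phi_g\tau^{2g}$ and $\chi=\sum\chi_g\tau^{2g}$, with $\phi_0=1$ and $\chi_0=0$, by
\[
\phi=\sqrt{\frac\tau{\sinh\tau}}\,P_{-1/2}(\cosh\tau),\qquad\phi\ln\frac8\tau+\chi=\sqrt{\frac\tau{\sinh\tau}}\,Q_{-1/2}(\cosh\tau).
\]
Watson's lemma gives
\begin{equation}\label{quot}
\sum_{g\ge1}s_g\hbar^{2g}=\frac{\sum_{g\ge1}(\frac12)_{2g}\big[\chi_g-\phi_g\big(\Psi(2g+\frac12)-\Psi(\frac12)\big)\big](\hbar/2)^{2g}}{\sum_{g\ge0}(\frac12)_{2g}\,\phi_g\,(\hbar/2)^{2g}} .
\end{equation}
Legendre's equation $w''+\coth\tau\,w'+w/4=0$ has its singular points at $\ii\pi\Z$, with exponents $0,0$. So $\phi$ and $\chi$ are holomorphic off $\pm\ii[\pi,\infty)$. At $\pm\ii\pi$ they grow at most like an inverse square root times a logarithm. More precisely, $P_{-1/2}(\cos\theta)=\frac2\pi K(\sin\frac\theta2)$, with $K$ the complete elliptic integral, gives
\[
\phi(\ii\theta)\sim\frac2\pi\,\Big(1-\frac\theta\pi\Big)^{-1/2}\ln\frac1{1-\theta/\pi}\qquad(\theta\to\pi).
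\]
Singularity analysis \cite[Chapter VI]{FS} at these two points yields
\[
\phi_g\sim(-1)^g\,4\,\pi^{-2g-3/2}(2g)^{-1/2}\ln g,\qquad\chi_g=\mathcal O(|\phi_g|).
\]
Put $n_g=(2g-1)!\,(2\pi)^{-2g}\ln^2(g+1)$. The coefficient of $\hbar^{2g}$ in the numerator of \eqref{quot} is then asymptotic to $(-1)^{g+1}4\pi^{-2}n_g$, and that in the denominator is $\mathcal O(n_g)$. We have $\sum_{0<j<g}n_jn_{g-j}=o(n_g)$. By induction, the reciprocal of the denominator also has coefficients $\mathcal O(n_g)$. The numerator has no constant term, so the division changes its coefficients by $o(n_g)$. \qed

\subsection{The smallest spectral gap}

\begin{cor}\label{gap}
For every $n\ge1$, the gaps in the spectrum of $\hat H$ on $\ker(\hat J-1)$ increase from the center outwards. Let $\Lambda=|\ln\hbar|+a_2+\ln2+\gamma$, with $a_2=5\ln2$. As $n\to\infty$,
\[
\min_k\frac{h_{k+1}-h_k}\hbar=\frac\pi\Lambda+\frac{\kappa_n\,\zeta(3)\,\pi^3}{\Lambda^4}+\mathcal O(\Lambda^{-6}),
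\]
where $\kappa_n=7/12$ for odd $n$ and $\kappa_n=7/3$ for even $n$.
\end{cor}

\begin{proof}
By \eqref{Phi}, $\Phi$ is odd and strictly concave for $h>0$. This gives the first claim. For $X=0$ and $h=\mathcal O(\hbar)$ we have $\nu=h/\hbar+\mathcal O(\hbar^2)$ and $\bW=a_2\bY+\mathcal O(\hbar^3)$. Since $\Psi''(\frac12)=-14\zeta(3)$,
\[
\Phi=2\Lambda\nu-\tfrac{14}3\zeta(3)\nu^3+\mathcal O(\nu^5)+\mathcal O(\hbar^2).
\]
The smallest gap lies between $\Phi=-\pi$ and $\Phi=\pi$ if $n$ is odd, and between $\Phi=0$ and $\Phi=2\pi$ if $n$ is even. Solving for $\nu$ gives the formula.
\end{proof}

The term $\pi/\Lambda$ is the one predicted in \cite[Section 5.3]{PV}, so the limit formula given there for recovering $a_2$ from the spectrum is valid. The remainder, stated there as $\mathcal O(\hbar)$, has exact order $|\ln\hbar|^{-4}$.

\end{document}
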